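# The exact size of the evanescent part of a clamped plate mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuperman, Lin and Mangoubi proved that, on a $C^4$ domain, a normalized clamped plate eigenfunction differs from a Helmholtz solution by an error of squared $L^2$ norm $O(\lambda^{-1/4})$. We prove that on every Lipschitz domain this quantity is bounded above and below by multiples of $\lambda^{-1/4}$, for every eigenfunction. We determine its dependence on the tension and double the interior decay rate, reaching the optimal value. We also approximate the eigenfunction by Dirichlet membrane modes from a bounded frequency window. The rate $\lambda^{-1/4}$ can fail under any modulus of continuity weaker than Lipschitz. The error still tends to zero on $C^{0,\gamma}$ domains with $\gamma>2/3$, but need not do so when $\gamma<1/4$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be bounded and open, and let $\tau\ge0$ be the tension. A *mode* is a real function $u\in H^2_0(\Omega)$ with $\|u\|=1$ and
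$$\langle\Delta u,\Delta f\rangle+\tau\langle\nabla u,\nabla f\rangle=\lambda\langle u,f\rangle\qquad\text{for all }f\in H_0^2(\Omega).\tag{1.1}$$
Unmarked norms are $L^2$ norms, and $\|f\|_S$ is the $L^2$ norm on a set or hypersurface $S$. Functions on $\Omega$ are extended by zero. For $x\in\Omega$ put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and let
$$\Omega_s=\{x\in\Omega:\delta(x)>s\},\qquad \Sigma_s=\Omega\setminus\Omega_s .$$

Define $\beta\ge\alpha>0$ by $\alpha\beta=\lambda$ and $\beta-\alpha=\tau$, and set
$$k=\sqrt\beta,\qquad\theta=\alpha/\beta\in(0,1].$$
Without tension, $k=\lambda^{1/4}$ and $\theta=1$. We have $u=u_o+u_e$, where
$$u_o=\frac{(\beta-\Delta)u}{\alpha+\beta},\qquad u_e=\frac{(\alpha+\Delta)u}{\alpha+\beta}.$$
In $\Omega$ these satisfy $(\Delta+\alpha)u_o=0$ and $\Delta u_e=k^2u_e$. Since $u$ is an $H^2$ limit of test functions, $u_e$ is orthogonal to every $L^2(\Omega)$ solution of $(\Delta+\alpha)f=0$. So $\|u_e\|\le1$ is exactly the distance from $u$ to the space of these Helmholtz solutions.

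### The best previous result

Kuperman, Lin and Mangoubi [KLM, Theorems 1.1, 1.2 and 2.2] proved that if $\Omega$ is $C^4$, $k$ is large and $s\geq0$ is small, then
$$\|u_e\|_{\Omega_s}^2\le Ck^{-1}e^{-ks},\qquad \|u_e\|^2_{\partial\Omega_s}\le Ce^{-ks}.\tag{1.2}$$
Their proof uses global $H^4$ regularity and Fermi coordinates, so it does not cover polygons, such as the hexagonal plate that illustrates their paper. It gives no lower bound. I know of no later improvement of (1.2). The related recent papers [EG, LTY] concern nodal sets.

### New results

Constants never depend on $\tau$ or on the mode.

**Theorem 1.** Let $\Omega$ be a bounded Lipschitz domain. There are $c,C>0$, depending only on $\Omega$, such that every mode satisfies
$$c\,\frac{\theta}{k}\le\|u_e\|^2\le C\,\frac{\theta}{k}.\tag{1.3}$$
Moreover, for every $s>0$,
$$\|u_e\|^2_{\Omega_s}\le C\,\frac\theta k\,e^{-2ks},\qquad\|u_e\|_{\partial\Omega_s}^2\le C\theta\, e^{-2ks}.\tag{1.4}$$
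For $\tau=0$ and fixed $s\in(0,1)$, the radial modes of the unit ball attain both bounds in (1.4) up to constants as $k\to\infty$.

On a $C^4$ domain $u_e\in H^2(\Omega)$, so (1.4) passes to $s=0$ and contains (1.2). The lower bound, the factor $\theta$ and the rate $2k$ improve (1.2) even on smooth domains.

The function $u_o$ does not satisfy the membrane boundary condition. The next theorem compares $u$ with true membrane modes. Let $\Lambda$ be the square root of the positive Dirichlet Laplacian of $\Omega$.

**Theorem 2.** On a bounded Lipschitz domain, every mode satisfies
$$\big\|\mathbf 1_{\{|\Lambda-\sqrt\alpha|\ge M\}}\,u\big\|^2\le C\theta/M\qquad\text{for all }M\ge1 .$$

For $\tau=0$, (1.2) and Chebyshev's inequality give the bound $Ck/M^2$, which is small only for $M\gg\lambda^{1/8}$. In Theorem 2 the window does not grow with $\lambda$.

A $C^{0,\gamma}$ domain is a bounded domain that near each boundary point, in suitable orthogonal coordinates, is the region above the graph of a $\gamma$-Hölder function. When $\tau=0$, we write $(u_j)$ for any orthonormal basis of modes, with eigenvalues $\lambda_j=k_j^4$ in increasing order.

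**Theorem 3.**

(a) If $\Omega$ is a $C^{0,\gamma}$ domain with $2/3<\gamma<1$, then $\|u_e\|^2\le C_{\Omega,\varepsilon}\,\theta\,k^{-(3-2/\gamma)+\varepsilon}$ for every $\varepsilon>0$.

(b) If $\Omega$ is convex with inradius $\rho$, then $\|u_e\|^2\le1/(\sqrt2\,\rho k)$.

(c) If $\Omega$ is any bounded open set and $\tau=0$, then $N^{-1}\sum_{j\le N}\|u_{j,e}\|^2\to0$.

**Theorem 4.** Let $d=2$ and $\tau=0$.

(a) Let $\omega$ be a concave modulus of continuity with $\omega(r)/r\to\infty$ as $r\to0$. There is a function $\phi\le0$ with modulus $\omega$ such that, on $\Omega=\{0<x<1,\ \phi(x)<y<1\}$, we have $\limsup k_j\|u_{j,e}\|^2=\infty$. If $\omega(r)=r^\gamma$, one can arrange that $\limsup k_j^a\|u_{j,e}\|^2=\infty$ for all $a>\gamma$.

(b) For each $0<\gamma<1/4$ there is a $C^{0,\gamma}$ domain on which $\limsup\|u_{j,e}\|>0$.

I do not determine the optimal rate for $\gamma<1$, nor whether $\|u_e\|\to0$ for $1/4\le\gamma\le2/3$.

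### Method and credit

We test (1.1) with a copy of $u$ pushed inward by a flow. This is the translation method of Nirenberg, as used on Lipschitz domains by Savaré [S]. The new step, Proposition 3.1, combines it with a spectral cutoff for the generator of the flow. It gives an asymptotic formula for the high-frequency tail of $u_e$, which replaces the Rellich identity and needs no boundary traces.

The use of dilations for a lower bound follows Rellich [R] and Hassell–Tao [HT]. The unit frequency windows in Section 5 follow Barnett–Hassell [BH]. Lemma 2.1 uses Agmon's weighted identity [A2].

From now on $v=u_e$. We often use $\sqrt\lambda\le k^2$, $\tau\le k^2$ and $k\ge\lambda^{1/4}\ge c(\Omega)>0$, the last by Poincaré's inequality.

## 2. Two estimates valid on every open set

**Lemma 2.1.** For all $s>0$,
$$\|v\|_{\Omega_s}\le\frac{\|v\|}{\cosh ks},\qquad\|v\|\le\coth(ks)\,\|v\|_{\Sigma_s}.$$

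*Proof.* Let $f$ be Lipschitz with compact support in $\Omega$. Testing $\Delta v=k^2v$ with $f^2v$ gives
$$0\le\int|\nabla(fv)|^2=\int(|\nabla f|^2-k^2f^2)v^2 .$$
Take $f=\sinh\big(k(\min(\delta,s)-\varepsilon)_+\big)$ with $0<\varepsilon<s$. The bracket is at most $k^2$ almost everywhere on $\Sigma_s$. On $\Omega_s$ it equals $-k^2\sinh^2(k(s-\varepsilon))$. Letting $\varepsilon\to0$ gives $\sinh^2(ks)\|v\|_{\Omega_s}^2\le\|v\|^2_{\Sigma_s}$, which is equivalent to each claim. ∎

**Lemma 2.2.** If $0<r\le s/4$, then $\|v\|^2_{\partial\Omega_s}\le C_d\,r^{-1}\|v\|^2_{\{|\delta-s|<r\}}$.

*Proof.* We first check the standard fact that $\mathcal H^{d-1}(\partial\Omega_s\cap B_r)\le C_dr^{d-1}$ for every ball $B_r$ of radius $r$.

For $x\in\partial\Omega_s\cap B_r$, choose a unit vector $n_x$ with $x+sn_x\in\partial\Omega$. If $y$ is another point of this set, then $|y-x-sn_x|\ge s$. Hence
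$$(y-x)\cdot n_x\le|y-x|^2/(2s)\le|y-x|/4 .$$
Split the set into $C_d$ classes, in each of which $n_x$ lies within $1/4$ of a fixed unit vector $e$. Within a class, the last inequality and its symmetric version give $|(y-x)\cdot e|\le|y-x|/2$. So projection to $e^\perp$ is uniformly bi-Lipschitz on the class, which proves the fact.

Since $v^2$ is subharmonic, $v(x)^2\le C_dr^{-d}\int_{B(x,r)}v^2$. Integrate over $x\in\partial\Omega_s$ and apply Fubini's theorem. ∎

## 3. The high-frequency tail

Fix an open ball $B\supset\overline\Omega$. For $X\in C_c^\infty(B;\mathbb R^d)$ with flow $\Phi_t$, put
$$T_tf=(f\circ\Phi_{-t})\,(\det \nabla\Phi_{-t})^{1/2}.$$
This is a unitary group on $L^2(B)$, acting componentwise on vector-valued functions. Write $T_t=e^{itD}$ with $D$ self-adjoint. On $H_0^1(B)$ we have $iD=-X\cdot\nabla-\frac12\operatorname{div}X$. Therefore
$$\|D^2f\|+\|D\nabla f\|\le C\|f\|_{H^2}\le C\|\Delta f\|\qquad(f\in H^2_0(B)).\tag{3.1}$$

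Let $Gf=(\Delta f,\sqrt\tau\,\nabla f)$. The operators $T_{-t}\Delta T_t$ and $T_{-t}\nabla T_t$ are differential operators of orders two and one, with coefficients smooth in $(t,x)$. By Taylor's formula and Poincaré's inequality, for $f\in H_0^2(B)$ and $|t|\le1$,
$$T_{-t}GT_tf=Gf+tG_Xf+R_tf,\qquad\|G_Xf\|\le C\|Gf\|,\quad\|R_tf\|\le Ct^2\|Gf\|.\tag{3.2}$$
Here $G_X=[G,iD]$ is linear in $X$, and $C$ is independent of $\tau$.

A mode satisfies $\|Gu\|^2=\lambda$. Define
$$p(X)=\frac1\lambda\langle Gu,G_Xu\rangle=\frac1{2\lambda}\frac{d}{dt}\Big|_{t=0}\|GT_tu\|^2 .$$
This is linear in $X$, and $|p(X)|\le C$.

Call $X$ *inward* if $\Phi_t(\Omega)\subset\Omega$ for all $t\ge0$. In that case $T_t$ preserves $C_c^\infty(\Omega)$ for $t\ge0$, and hence also $H_0^1(\Omega)$ and $H_0^2(\Omega)$.

Fix a smooth even function $0\le\psi\le1$ with $\psi=0$ on $[-1,1]$ and $\psi=1$ outside $[-2,2]$. Put $c_\psi=\pi^{-1}\int_{\mathbb R}\psi(\sigma)^2\sigma^{-2}d\sigma>0$.

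**Proposition 3.1.** Let $\Omega$ be any bounded open set and let $X$ be inward. There is $c_0>0$ such that, for $0<h\le c_0/k$,
$$\|\psi(hD)v\|^2=\frac{\theta h}{(1+\theta)^2}\Big(c_\psi\,p(X)+O\big(\sqrt{hk}\big)\Big).\tag{3.3}$$
Moreover, for all integers $m\ge1$ and all $t>0$,
$$\|(I-T_t)^mv\|^2\le C_m(kt)^{2m}\|v\|^2+C_m\theta t.\tag{3.4}$$
The constants depend only on $\Omega$, $X$ and, where indicated, $m$.

*Proof.* Let $P=\psi(hD)$ with $hk\le1$. Put $g=Gu/\sqrt\lambda=(g_0,g_1)$, where $g_0=\Delta u/\sqrt\lambda$ and $g_1=\sqrt{\tau/\lambda}\,\nabla u$. Then $\|g\|=1$ and
$$v=\frac{\sqrt\theta}{1+\theta}\,(g_0+\sqrt\theta\,u).\tag{3.5}$$
For $j=1,2$ write $1-\psi(\sigma)^j=\int\eta_j(t)e^{it\sigma}dt$, where $\eta_j$ is a real, even Schwartz function.

*Step 1: the tails of $u$ and $g_1$ are small.* Set
$$z=u-\int_{|t|\le1/h}\eta_1(t)\,T_{ht}u\,dt\in H^2_0(B).$$
We have $\int_{|t|>1/h}|\eta_1|\le Ch$. Also, (3.2) gives $\|GT_{ht}u-T_{ht}Gu\|\le Ch|t|\sqrt\lambda$ for $|ht|\le1$. Hence
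$$\|z-Pu\|\le Ch,\qquad\|\lambda^{-1/2}Gz-Pg\|\le Ch .$$
In particular, $\|\Delta z\|\le\sqrt\lambda(\|Pg\|+Ch)$. Since $P=\mathbf 1_{\{|hD|\ge1\}}P$, the same two bounds give
$$\|Pu\|\le h^2\|D^2z\|+Ch,\qquad\|Pg_1\|\le h\sqrt{\tau/\lambda}\,\|D\nabla z\|+Ch .$$
By (3.1) we conclude that
$$\|Pu\|+\|Pg_1\|\le Chk\|Pg\|+Ch.\tag{3.6}$$

*Step 2: the equation bounds the tail of $g$.* The function
$$F(t)=\langle u,T_tu\rangle-\langle g,T_tg\rangle$$
is even, and $|F|\le2$. For $0\le t\le1$ we may test (1.1) with $T_tu$, obtaining
$$\lambda\langle u,T_tu\rangle=\langle Gu,GT_tu\rangle=\langle T_{-t}Gu,\,T_{-t}GT_tu\rangle .$$
By (3.2),
$$F(t)=t\,\langle T_{-t}g,\lambda^{-1/2}G_Xu\rangle+O(t^2)\qquad(0\le t\le1).\tag{3.7}$$
Thus $|F(t)|\le C|t|$ on $\mathbb R$. Because $\|g\|=\|u\|$, it follows that
$$\|Pg\|^2-\|Pu\|^2=\int\eta_2(t)F(ht)\,dt=O(h).\tag{3.8}$$
With (3.6) this gives $\|Pg\|^2\le Ch+C(hk)^2\|Pg\|^2$. Choose $c_0$ so that the last term can be absorbed when $hk\le c_0$. Then (3.6) and (3.5) yield
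$$\|Pg\|^2\le Ch,\qquad\|Pu\|+\|Pg_1\|\le C\sqrt h\sqrt{hk},\qquad\|Pv\|^2\le C\theta h.\tag{3.9}$$

*Step 3: finite differences.* Let $(f,a)$ be either $(g,1)$ or $(v,\theta)$, and put $N_0=2k/c_0$. Taking $h=2/N$ in (3.9) gives $\|\mathbf 1_{\{|D|\ge N\}}f\|^2\le Ca/N$ for all $N\ge N_0$. Use $|1-e^{it\sigma}|\le\min(2,t|\sigma|)$ and split the spectrum dyadically:
$$\begin{aligned}\|(I-T_t)^mf\|^2&\le(N_0t)^{2m}\|f\|^2+Ca\sum_{j\ge0}\frac{\min(2,2^{j+1}N_0t)^{2m}}{2^jN_0}\\&\le(N_0t)^{2m}\|f\|^2+C_mat .\end{aligned}$$
For $f=v$ this is (3.4).

*Step 4: the asymptotic formula.* For $f=g$ and $m=1$, Step 3 gives $\|g-T_{-t}g\|\le C(kt+\sqrt t)$. So (3.7) improves to
$$\big|F(t)-p(X)|t|\big|\le C|t|\big(k|t|+|t|^{1/2}\big).$$
This also holds for $|t|>1$, since $F$ and $p(X)$ are bounded. The identity $|t|=\pi^{-1}\int(1-\cos t\sigma)\sigma^{-2}d\sigma$ shows that $\int|t|\eta_2(t)\,dt=c_\psi$. Therefore (3.8) and (3.9) give
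$$\|Pg\|^2=c_\psi\, p(X)\,h+O\big(h\sqrt{hk}\big).$$
By (3.9), $\|P(g_0+\sqrt\theta u)\|^2$ differs from $\|Pg\|^2$ by $O(h\sqrt{hk})$. Now (3.5) gives (3.3). ∎

## 4. Proof of Theorems 1 and 3(a)

### Upper bounds

Let $\Omega$ be a $C^{0,\gamma}$ domain, $0<\gamma\le1$. Cover $\partial\Omega$ by finitely many open sets $V_i\Subset U_i\subset B$, where in suitable coordinates
$$\Omega\cap U_i=\{x\in U_i:x_d>\phi_i(x')\}.$$
Let $e_i$ be the upward unit vector of the $i$-th chart. Choose $0\le\chi_i\in C_c^\infty(U_i)$ equal to $1$ near $\overline{V_i}$. The field $\chi_ie_i$ is inward, since it only moves points upward within $U_i$. Denote its group by $T^i_t$.

Let $x\in V_i\cap\Sigma_s$ with $s$ small. Comparison with a nearest boundary point gives
$$0<x_d-\phi_i(x')<t:=Ls^\gamma,\qquad L=L(\Omega)\geq 1.$$
If $s\le s_0(m)$, the backward flow at times $jt$, $1\le j\le m$, therefore takes $x$ to $x-jte_i\notin\overline\Omega$. So, for every $f$ vanishing outside $\Omega$,
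$$(I-T_t^i)^mf=f\quad\text{in a neighbourhood of }V_i\cap\Sigma_s.\tag{4.1}$$
For small $s$ the sets $V_i$ cover $\Sigma_s$. Summing (3.4) over $i$ gives
$$\|v\|^2_{\Sigma_s}\le C_m(ks^\gamma)^{2m}\|v\|^2+C_m\theta s^\gamma\qquad(s\le s_0(m)).\tag{4.2}$$
On the other hand, Lemma 2.1 gives $\|v\|^2\le4(ks)^{-2}\|v\|^2_{\Sigma_s}$ when $ks\le1$.

Choose $s$ by $s^\gamma=b\,k^{-1-\eta}$, with $\eta\ge0$ and $b>0$. For small $b$, the conditions $s\le s_0(m)$ and $ks\le1$ hold for all modes. We obtain
$$\|v\|^2\le C_m\,b^{2m-2/\gamma}\,k^{2(1+\eta)/\gamma-2-2m\eta}\,\|v\|^2+C_{m,b}\,\theta\,k^{2(1+\eta)/\gamma-3-\eta}.$$

If $\gamma<1$, take $\eta>0$ small, then $m$ with $m\eta\ge(1+\eta)/\gamma$, and then $b$ small. The first term is absorbed, and Theorem 3(a) follows.

If $\gamma=1$, take $\eta=0$, $m=2$ and $b$ small. This gives the upper bound in (1.3).

For the rest of this section $\Omega$ is Lipschitz. We have
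$$\|v\|_{\Sigma_s}^2\le C\theta s\qquad\text{for all }s>0.\tag{4.3}$$
For $s\le b/k$ this follows by inserting $\|v\|^2\le C\theta/k$ into (4.2). For larger $s$ it follows from $\|v\|^2\le C\theta/k$ directly.

The first bound in (1.4) follows from Lemma 2.1. For the second, apply Lemma 2.2. If $s\le4/k$, take $r=s/4$ and use (4.3). If $s>4/k$, take $r=1/k$ and use the first bound on $\Omega_{s-1/k}$.

### The lower bound

Choose $Y\in C_c^\infty(B;\mathbb R^d)$ with $Y(x)=-x$ near $\overline\Omega$. Its group satisfies $T_tu=e^{dt/2}u(e^t\,\cdot)$ for small $|t|$. Hence
$$\|GT_tu\|^2=e^{4t}\|\Delta u\|^2+e^{2t}\tau\|\nabla u\|^2,\tag{4.4}$$
and so $p(Y)\ge1$.

The field $Y$ need not be inward, but it is a signed sum of inward fields. Take $0\le\zeta_i\in C_c^\infty(U_i)$ with $\sum\zeta_i=1$ near $\partial\Omega$. Take $K\ge(1+\max_i\operatorname{Lip}\phi_i)\|Y\|_\infty$. Then
$$Y=\Big(1-\sum_i\zeta_i\Big)Y+\sum_i\zeta_i(Y+Ke_i)-\sum_iK\zeta_ie_i .$$
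The first field is inward because it vanishes near $\partial\Omega$. The fields $\zeta_i(Y+Ke_i)$ and $K\zeta_ie_i$ are inward because $x_d-\phi_i(x')$ is nondecreasing along their trajectories in $U_i$.

Thus $Y=\sum_{j=1}^n\pm X_j$, with inward fields $X_j$ that depend only on $\Omega$. Dividing (3.3) by $h$ and letting $h\to0$ shows that $p(X_j)\ge0$. By linearity, $\sum_jp(X_j)\ge p(Y)\ge1$. So for each mode some $j$ has $p(X_j)\ge1/n$.

Apply (3.3) to this field with $h=c_1/k$. Here $c_1$ is chosen so small that, for all $n$ fields, (3.3) applies with error term at most $c_\psi/(2n)$. Then
$$\|v\|^2\ge\|\psi(hD)v\|^2\ge\frac{c_1c_\psi}{8n}\cdot\frac\theta k .$$

### Sharpness of (1.4)

For a radial mode of the unit ball, $v$ is a multiple of $|x|^{-\nu}I_\nu(k|x|)$, where $\nu=d/2-1$. The Bessel asymptotics $rI_\nu(kr)^2\sim e^{2kr}/(2\pi k)$ give, for fixed $s\in(0,1)$,
$$\|v\|^2_{\Omega_s}\sim e^{-2ks}\|v\|^2,\qquad\|v\|^2_{\partial\Omega_s}\sim2ke^{-2ks}\|v\|^2 .$$
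Together with (1.3), this completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Let $f\in H_0^1(\Omega)$ be real with $\Delta f\in L^2(\Omega)$; in this section Laplacians are taken in $\Omega$. For $n\ge0$ put
$$E=\|\nabla f\|^2+\|(\Delta+n^2)f\|\,\|\nabla f\| .$$
We claim that
$$|\langle v,(k^2-\Delta)f\rangle|\le C\sqrt{\theta E}.\tag{5.1}$$

For small $t>0$ let $f_t=f-T^i_tf\in H^1_0(\Omega)$. Then $\|f_t\|\le Ct\|\nabla f\|$, and unitarity gives $2\langle f,f_t\rangle=\|f_t\|^2$. Consequently
$$\begin{aligned}\|\nabla f_t\|^2&=\|\nabla T^i_tf\|^2-\|\nabla f\|^2-2\langle(\Delta+n^2)f,f_t\rangle+n^2\|f_t\|^2\\&\le CtE+Cn^2t^2\|\nabla f\|^2 .\end{aligned}$$
By (4.1) with $m=\gamma=1$,
$$\limsup_{s\to0}s^{-1}\|\nabla f\|^2_{\Sigma_s}\le CE.\tag{5.2}$$
Integration along vertical segments in the charts also gives $\|f\|_{\Sigma_s}\le Cs\|\nabla f\|_{\Sigma_{Ls}}$ for small $s$.

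Choose $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $\Omega_s$ and $|\nabla^j\zeta|\le Cs^{-j}$ for $j\le2$. The function $\zeta f$ lies in $H^2$ and has compact support in $\Omega$, so $\langle v,(k^2-\Delta)(\zeta f)\rangle=0$. Therefore
$$|\langle v,\zeta(k^2-\Delta)f\rangle|=|\langle v,2\nabla\zeta\cdot\nabla f+f\Delta\zeta\rangle|\le Cs^{-1}\|v\|_{\Sigma_s}\|\nabla f\|_{\Sigma_{Ls}} .$$
Let $s\to0$ and use (4.3) and (5.2). This proves (5.1).

For an integer $n\ge0$ let $\Pi_n=\mathbf 1_{[n,n+1)}(\Lambda)$, and take $f=(k^2+\Lambda^2)^{-1}\Pi_nv$. Then $E\le C(n+1)^2k^{-4}\|\Pi_nv\|^2$, while the left side of (5.1) is $\|\Pi_nv\|^2$. Hence
$$\|\Pi_nv\|\le C\sqrt\theta\,(n+1)k^{-2}.$$
Now $(\alpha-\Lambda^2)u=(\alpha+\beta)v$ and $\alpha+\beta\le2k^2$. On the range of $\Pi_n$ we have $\Lambda+\sqrt\alpha\ge c(n+1)$, because $\Lambda\ge c(\Omega)>0$. It follows that $\|(\Lambda-\sqrt\alpha)\Pi_nu\|^2\le C\theta$ for every $n$. Summing over $n$,
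$$\big\|\mathbf 1_{\{|\Lambda-\sqrt\alpha|\ge M\}}u\big\|^2\le C\theta\sum_{n\ge0}\max\Big(M,\operatorname{dist}\big(\sqrt\alpha,[n,n+1]\big)\Big)^{-2}\le\frac{C\theta}M .\qquad∎$$

## 6. Proof of Theorem 3(b) and (c)

**(b)** We may assume $B(0,\rho)\subset\Omega$. For $t>0$ let $u_t=e^{dt/2}u(e^t\,\cdot)$. By convexity, $u_t\in H_0^2(\Omega)$, and $u_t$ vanishes on $\Sigma_s$ for $s=\rho(1-e^{-t})$.

Put $Q(f)=\|Gf\|^2-\lambda\|f\|^2$. By (1.1) and the scaling identity (4.4),
$$Q(u-u_t)=Q(u_t)\le(e^{4t}-1)\lambda .$$
For the fixed mode $u$ we have $\|u-u_t\|=O(t)$. Thus $\|(\Delta+\alpha)(u-u_t)\|^2\le4\lambda t+o(t)$, and so
$$\limsup_{s\to0}s^{-1}\|v\|^2_{\Sigma_s}\le\frac{4\lambda}{\rho(\alpha+\beta)^2}\le\frac1\rho.\tag{6.1}$$

Let $q=\sqrt2k$, so that $\Delta(v^2)\ge q^2v^2$. Take $\varphi\in C_c^\infty(0,s)$ with $0\le\varphi\le1/s$. Solve $H''+qH'=\varphi$ with $H(0)=H'(0)=0$. Then $H$ vanishes near $0$, both $H$ and $H'$ are nonnegative, and
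$$H''(r)-q^2H(r)=\varphi(r)-q\int_0^r\varphi .$$
The function $\delta$ is concave and $|\nabla\delta|=1$ almost everywhere. Mollifying $\delta$ shows that $\Delta(H(\delta))\le H''(\delta)$ as distributions. Hence
$$0\le\int H(\delta)\,(\Delta-q^2)(v^2)\le\int v^2\,(H''-q^2H)(\delta)\le s^{-1}\|v\|^2_{\Sigma_s}-q\|v\|^2_{\Omega_s}\int_0^s\varphi .$$
Let $\int_0^s\varphi\to1$ and then $s\to0$. By (6.1), $q\|v\|^2\le1/\rho$. ∎

**(c)** Write $v_j=u_{j,e}$ and $W=4\pi^2(|B(0,1)|\,|\Omega|)^{-2/d}$. We use two classical results.

- The Weyl law of Pleijel and Agmon [P, A1] states that $k_j^2\sim Wj^{2/d}$ on smooth bounded domains. By domain monotonicity and exhaustion, $\limsup k_j^2j^{-2/d}\le W$ on every bounded open set.
- The Li–Yau inequality [LY] states that $\sum_{j\le N}\|\nabla f_j\|^2\ge\frac d{d+2}WN^{1+2/d}$ for $L^2$-orthonormal $f_j\in H_0^1(\Omega)$.

Expanding the square in the definition of $v_j$ gives $2k_j^2\|v_j\|^2=k_j^2-\|\nabla u_j\|^2$. The two results therefore imply
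$$\sum_{j\le N}k_j^2\|v_j\|^2=o(N^{1+2/d}),\qquad k_N^2\ge\tfrac d{d+2}WN^{2/d}.$$
Hence $\sum_{\varepsilon N\le j\le N}\|v_j\|^2=o(N)$ for every $\varepsilon>0$. The remaining terms sum to at most $\varepsilon N$. ∎

## 7. Proof of Theorem 4

Here $d=2$, $\tau=0$ and $v_j=u_{j,e}$. Thus $(\Delta+k_j^2)u_j=2k_j^2v_j$ in $L^2(\mathbb R^2)$.

Apply the Sobolev inequality $\|f\|_\infty^2\le C\|f\|\|\Delta f\|$ on $\mathbb R^2$ to $f=\sum_{k_j\le K}u_j(z)u_j$. For all $K>0$ this gives
$$\sum_{k_j\le K}u_j(z)^2\le CK^2,\qquad\text{and hence}\qquad\#\{j:k_j\le K\}\le C|\Omega|K^2.\tag{7.1}$$

### The domains

Choose disjoint intervals $I_i\subset[1/4,3/4]$ of lengths $\ell_i=2^{-i-2}$, $i\ge1$. We will choose widths $w_i\downarrow0$ with $\ell_i/(4w_i)$ an integer, and numbers $0<\varepsilon_i\le w_i/2$. Put $h_i=\omega(\varepsilon_i)$.

Tile $I_i$ by translates of $[-w_i,3w_i]$. Below each tile, attach to the square $(0,1)^2$ the corresponding translate of the *tooth*
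$$\{(x,y):-h_i<y\le0,\ |x|<w_i+\varepsilon_iy/h_i\}.$$
These teeth form the $i$-th *comb*. Its profile $\phi_i\le0$ satisfies, by concavity of $\omega$,
$$|\phi_i(x)-\phi_i(x')|\le h_i\min(1,|x-x'|/\varepsilon_i)\le\omega(|x-x'|).$$
So $\phi=\inf_i\phi_i$ has modulus $\omega$, and the resulting domain is $\Omega=\{0<x<1,\ \phi(x)<y<1\}$. Below, $i$ is large and we drop it from $w,h,\ell$.

### Proof of (a)

Take $\varepsilon_i=w_i/2$. Choose $w_i\le2^{-i^2}$ so small that $\ell_ih_i/w_i\to\infty$.

The $i$-th comb contains $n\ge c\ell h/w^2$ disjoint discs of radius $w/2$, centred on the axes of the teeth. Their translates by $(2w,0)$ lie outside $\Omega$. Let $f_1,\dots,f_n$ be $L^2$-normalized rescaled copies of one fixed nonnegative bump function, supported in these discs. Let $g_1,\dots,g_n$ be their translates by $(2w,0)$.

Let $H=e^{w^2\Delta}$ be the heat operator on $\mathbb R^2$. By scaling, $\langle f_q,Hg_q\rangle=c_1$ for an absolute constant $c_1>0$.

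Let $\Pi$ be the projection onto the modes with $k_j\le K/w$. For a large absolute constant $K$,
$$\|(I-\Pi)f_q\|\le(w/K)^2\|\Delta f_q\|\le c_1/2 .$$
So $\langle\Pi f_q,Hg_q\rangle\ge c_1/2$, and the Cauchy–Schwarz inequality gives
$$c_1^2/4\le\sum_{k_j\le K/w}\langle Hu_j,g_q\rangle^2 .$$
Sum over $q$. The $g_q$ are orthonormal and are orthogonal to every $u_j$. By Bessel's inequality and Plancherel's theorem,
$$\frac{c_1^2n}4\le\sum_{k_j\le K/w}\big\|(H-e^{-w^2k_j^2})u_j\big\|^2\le4\sum_{k_j\le K/w}(wk_j)^4\|v_j\|^2 .$$
The last step uses $|e^{-x}-e^{-y}|\le|x-y|$ for $x,y\ge0$.

Suppose that $\|v_j\|^2=O(k_j^{-a})$ with $0<a\le1$. Then (7.1) gives $n=O(w^{a-2})$, that is, $\ell_ih_i=O(w_i^a)$. For $a=1$ this contradicts our choice of $w_i$. If $\omega(r)=r^\gamma$, it is impossible for every $a>\gamma$, because $w_i\le2^{-i^2}$. ∎

### Proof of (b)

We compare two counts of the eigenvalues in a short window. The idea is familiar from work on bouncing-ball modes, such as [H].

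Take $\omega(r)=r^\gamma$ and $\varepsilon_i=w_i^2$, so that $h_i=w_i^{2\gamma}$. Put $\eta=1/4-\gamma>0$. Let $\Omega^i$ be the polygon formed by the square and the first $i-1$ combs, and let $\varrho(z)=\operatorname{dist}(z,\partial\Omega^i)$. There is $A_i\ge1$ such that
$$|\{z\in\Omega^i:\varrho(z)\le t\}|\le A_it\qquad\text{for all }t>0 .$$
The number $A_i$ does not depend on $w_i$. So we can choose $w_i$ inductively with
$$\ell_iw_i^{-\eta}\ge iA_i,\qquad h_i\le w_{i-1}\quad(w_0=1).\tag{7.2}$$
Constants $c,C$ below do not depend on $i$. Suppose, for a contradiction, that $\|v_j\|\to0$.

*Step 1: there are many eigenvalues in a bounded window.* Let $b$ be the first clamped eigenfunction on $(-1,1)$, with $b''''=\kappa^4b$. In this proof put $k=\kappa/w$. Fix $0\ne a\in C_c^\infty(0,1)$. In a tooth of half-width $W(y)=w+w^2y/h$, consider
$$f(x,y)=b\big(x/W(y)\big)\,a\big((y-y_0)/\sqrt w\big),\qquad-h\le y_0\le-\sqrt w .$$
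Then $f\in H_0^2(\Omega)$ and $\Delta^2f\in L^2(\Omega)$.

We have $W=w(1+O(w))$, $|W'|\le w$ and $W''=0$. Hence, pointwise,
$$\partial_x^4f=k^4f+O(w^{-3}),\qquad\partial_x^2\partial_y^2f=O(w^{-3}),\qquad\partial_y^4f=O(w^{-2}).$$
Both $\|f\|^2$ and the area of the support of $f$ are comparable to $w^{3/2}$. So $\|(\Delta^2-k^4)f\|_\Omega\le C_1k^3\|f\|$.

The comb holds at least $c(\ell/w)(h/\sqrt w)\ge c\ell k^{1+2\eta}$ such functions with disjoint supports, and the same inequality holds on their span. By the spectral theorem, at least that many eigenvalues satisfy $|k_j^4-k^4|\le C_1k^3$. Therefore $J=\{j:|k_j-k|\le C_1\}$ satisfies
$$|J|\ge c\ell k^{1+2\eta}.\tag{7.3}$$

Put $r=k^{\eta-1}$ and split $\Omega$ into three parts:

- $Z_1$ is the part of the $i$-th comb where $y<-r$;
- $Z_2=\{z\in\Omega^i:\varrho(z)>r\}$;
- $Z_3$ is the rest. By (7.2), its area is at most $A_ir+r+h_{i+1}\le CA_ir$.

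*Step 2: these modes have little mass in $Z_1$.* Let $f\in H^2_0$ of a tooth, with $x$ measured from its axis. Integration by parts gives
$$\|\partial_xf\|^2=-\big\langle(\Delta+k_j^2)f,\ x\partial_xf+\tfrac12f\big\rangle .$$
Since $|x|\le w$ and $\|f\|\le w\|\partial_xf\|$, it follows that $\|f\|\le Cw^2\|(\Delta+k_j^2)f\|$.

Apply this in each tooth to $\chi(y)u_j$. Here $\chi=1$ for $y\le-r$, $\chi=0$ for $y\ge-r/2$, and $|\chi^{(m)}|\le Cr^{-m}$ for $m\le2$. Sum the squares over the teeth and use $\|\nabla u_j\|\le k_j$. For $j\in J$ and large $i$ we obtain
$$\|u_j\|_{Z_1}\le Cw^2\big(k^2\|v_j\|+k/r+r^{-2}\big)\le C\big(\|v_j\|+k^{-\eta}\big)\le\tfrac12.\tag{7.4}$$

*Step 3: a pointwise bound in $Z_2$.* We claim that
$$\sum_{j\in J}u_j(z)^2\le Ck/\varrho(z)\qquad(z\in Z_2).\tag{7.5}$$
Let $R=c_2\varrho(z)$, where $c_2\le1/2$ is a small constant. For large $i$ we have $kR\ge1$. With $J_0$ the Bessel function, put $\varphi=J_0(k|\cdot-z|)\mathbf 1_{B(z,R)}$, and define $\varphi_j$ in the same way with $k_j$ in place of $k$.

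The asymptotics of $J_0$ and the bound $|J_0'(t)|\le Ct^{-1/2}$ give
$$\|\varphi\|^2\ge cR/k,\qquad\|\varphi_j-\varphi\|^2\le CR^3/k\qquad(j\in J).$$
So $\langle\varphi_j,\varphi\rangle\ge\|\varphi\|^2/2$ if $c_2$ is small. The mean value formula for the Helmholtz solution $u_j-v_j$ reads
$$\langle u_j-v_j,\varphi\rangle=(u_j-v_j)(z)\,\langle\varphi_j,\varphi\rangle .$$
Since $B(z,R)\subset\Omega_{r/2}$, Lemma 2.1 gives $\|v_j\|_{B(z,R)}\le2e^{-k^\eta/4}$. By subharmonicity, $|v_j(z)|\le R^{-1}\|v_j\|_{B(z,R)}$. Hence
$$|u_j(z)|\le2\|\varphi\|^{-2}|\langle u_j,\varphi\rangle|+Ck^{-2}.$$
Bessel's inequality and the bound $|J|\le Ck^2$ from (7.1) now give (7.5).

*Step 4: conclusion.* The definition of $A_i$ gives $\int_{Z_2}\varrho^{-1}\le CA_i\log k$. Use (7.4), then (7.5) on $Z_2$ and (7.1) on $Z_3$:
$$\tfrac34|J|\le\sum_{j\in J}\int_{Z_2\cup Z_3}u_j^2\le CA_i(k\log k+k^2r)\le CA_ik^{1+\eta}.$$
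With (7.3) this gives $\ell_iw_i^{-\eta}\le CA_i$, which contradicts (7.2) for large $i$. ∎
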